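# A Sieve Proof of the Asymptotic Expansion for 2-Connected Chord Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal result of A. A. Mahmoud's thesis *On the Enumerative Structures in Quantum Field Theory* is a functional equation for 2-connected chord diagrams, together with the full asymptotic expansion of their number. We prove both by inclusion–exclusion over the minimal arcs that obstruct 2-connectivity. The expansion then follows from the binomial theorem. The proof is self-contained, and it uses neither alien derivatives nor the asymptotics of connected diagrams.

## 1. Introduction

Our aim is to give a short proof of a theorem of Mahmoud [8, Proposition 4.3.1 and Section 4.4], also published in [9]. Write $d_n=(2n-1)!!$, with $d_0=1$. Let $C(x)$ count connected chord diagrams, and let
$$T(x)=\sum_{n\ge2}t_nx^n=x^2+x^3+7x^4+63x^5+\cdots$$
count 2-connected ones (this is $C_{\ge2}$ in [8]). Put $S=1/(1-T/x)$. The theorem says that
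$$C=\frac{C^2}{x}-T\Big(\frac{C^2}{x}\Big),\tag{1.1}$$
and that, for every fixed integer $R\ge0$,
$$t_n=\sum_{k=0}^{R-1}a_k\,d_{n-k}+O(d_{n-R}),\qquad\text{where}\quad \sum_{k\ge0}a_kx^k=\frac{x^2}{TS}\exp\Big(\frac{1-(S+x)^2}{2x}\Big).\tag{1.2}$$

The leading term $t_n\sim e^{-2}d_n$ goes back to D. J. Kleitman [7]. The same numbers count skeleton diagrams in quenched QED. In that setting D. J. Broadhurst [4, eq. (7)] wrote down a Dyson equation equivalent to Proposition 3.1 below, and M. Borinsky [3] computed the asymptotics by way of zero-dimensional field theory.

Mahmoud obtains (1.1) by a three-case decomposition that removes maximal pieces attached by a single chord. To reach (1.2) he applies Borinsky's theory of factorially divergent series [2]. That route needs the closure of these series under products, composition and inversion, and a chain rule for their asymptotics. The chain rule is used once to pass from all diagrams to connected ones, and again to pass to 2-connected ones.

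Here we work with minimal pieces and sieve them out. This is the cluster method of I. P. Goulden and D. M. Jackson [6], in the form that M. H. Albert, M. D. Atkinson and M. Klazar used for simple permutations [1, Section 3]. We take two ideas from [1]: the complete sieve yields a functional equation, and a truncated sieve with a union bound yields asymptotics. In [1], three terms are computed by hand, with a bootstrapping step for long blocks. We add three things:

- a description of how minimal pieces overlap in a chord diagram (Lemma 2.3);
- a cyclic form of the sieve, which makes bootstrapping unnecessary (Lemma 4.1);
- a binomial identity, (4.2), which gives all the terms at once.

Section 2 describes the minimal pieces, Section 3 proves (1.1), and Section 4 proves (1.2). The other topics of the thesis are not treated here.

## 2. Chord Diagrams and Obstructions

In this section we express 2-connectivity in terms of arcs, and we find the minimal arcs that violate it.

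**Definition 2.1 (Chord diagrams).** A *chord diagram* on $n$ chords is a perfect matching of the points $1,\dots,2n$, placed in order on a circle. The point $1$ is the *root*. The generating series of all diagrams is $D(x)=\sum_{n\ge0}d_nx^n$.

A nonempty diagram is *connected* if the graph on its chords, in which crossing chords are adjacent, is connected. It is *2-connected* if $n\ge2$, it is connected, and it stays connected when any one chord is deleted. Neither property depends on the choice of root.

**Definition 2.2 (Weak arcs and obstructions).** An *arc* is a nonempty proper subset of the points consisting of cyclically consecutive points. For a set $I$ of points, $\partial I$ is the number of chords with exactly one end in $I$. An arc $I$ is *weak* if $|I|\ge2$ and $\partial I\le1$. An *obstruction* is a weak arc that is minimal under inclusion.

Note that $\partial I\equiv|I|\pmod 2$, and that complementary arcs have the same value of $\partial$. Weak arcs are a cyclic version of the "reasons" of [8]. Part (i) of the next lemma is classical; see [5].

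**Lemma 2.1.**

(i) $D(x)=1+C(xD(x)^2)$.

(ii) *A diagram on $n\ge2$ chords is 2-connected if and only if it has no weak arc with at most $2n-2$ points.*

*Proof.* (i) The points of the connected component containing the root cut the circle into gaps. Any other chord has both ends in one gap, since otherwise it would separate that component without crossing it. So a nonempty diagram is a connected diagram with an arbitrary diagram in each gap.

(ii) Suppose there is such an arc, and delete the chord leaving it, if there is one. Points remain both inside and outside the arc, and no chord joins the two sides. So what is left is disconnected.

Conversely, suppose that deleting at most one chord leaves a disconnected diagram. That diagram has a nonempty gap, and no chord leaves the gap. Let $I$ be the arc of the original diagram running from the first to the last point of the gap. Only the deleted chord can leave $I$, and both $I$ and its complement have at least two points. ∎

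The *pattern* of an arc is the partial matching formed by the chords inside it. If $\partial I=1$, let $\bar I$ be the diagram obtained by replacing the complement of $I$ by a single root point, joined to the unmatched point of $I$. The pattern of $I$ and the diagram $\bar I$ determine each other.

**Lemma 2.2.** *An arc $I$ is an obstruction if and only if either*

(a) *$I$ consists of the two ends of one chord (a* short chord*), or*

(b) *$\partial I=1$ and $\bar I$ is 2-connected.*

*In particular, being an obstruction depends only on the pattern, and there are $t_k$ such patterns on $2k-1$ points.*

*Proof.* If $\partial I=0$ and $|I|>2$, removing the last point of $I$ leaves a weak arc. So the obstructions with $\partial I=0$ are the short chords.

Now let $\partial I=1$ and $|I|=2k-1\ge3$. If $\bar I$ has a weak arc with at most $2k-2$ points, then, by passing to the complement if necessary, it has one that avoids the root. Such arcs are exactly the weak proper subarcs of $I$. Apply Lemma 2.1(ii). ∎

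**Definition 2.3 (Doubles).** A *double* is an arc $B$ with $\partial B=0$ whose pattern is a 2-connected diagram. By Lemma 2.2, removing the first point of $B$ leaves an obstruction, and so does removing the last. We call these *the two obstructions of $B$*.

**Example 2.1.** Write patterns as words, with equal letters for the two ends of a chord. The three smallest obstructions are $aa$, $aba$ and $abcab$. The smallest double is $abab$, and its two obstructions are $aba$ and $bab$.

**Lemma 2.3.** *Let $I\ne J$ be obstructions that meet and do not cover the circle. Then $I\cup J$ is a double, and $I,J$ are its two obstructions. Moreover, for a given $I$ there is at most one such $J$.*

*Proof.* Neither of $I,J$ contains the other, so $I\setminus J$, $I\cap J$ and $J\setminus I$ are proper subarcs of obstructions. Each of them is therefore a single point, with $\partial=1$, or has $\partial\ge2$. We use the standard cut inequalities, which can be checked one chord at a time:
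$$\partial(I\setminus J)+\partial(J\setminus I)\le\partial I+\partial J,\qquad \partial(I\cap J)+\partial(I\cup J)\le\partial I+\partial J.$$

Since $\partial I+\partial J\le2$, the first inequality forces $|I\setminus J|=|J\setminus I|=1$ and $\partial I=\partial J=1$. Then $|I|\ge3$ by parity, so $|I\cap J|\ge2$. The second inequality now forces $\partial(I\cup J)=0$.

Thus $I\cup J$ consists of $I$ and the outer end of the chord leaving $I$. Its pattern is $\bar I$ up to the choice of root, so it is a double. This description shows that $I$ determines $I\cup J$, and hence $J$. ∎

## 3. The Functional Equation for 2-Connected Diagrams

We now set up the sieve. It will be run with two choices of *allowed* obstructions:

- **(A)** those that avoid the root;
- **(B)** those with fewer than $2K$ points, where $K\ge2$ is fixed and the diagram has $n\ge2K$ chords.

In both cases no two allowed obstructions cover the circle.

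**Definition 3.1 (Marked diagrams).** A *marked diagram* is a diagram on $n\ge1$ chords together with a set $M$ of its allowed obstructions. Its weight is $(-1)^{|M|}x^n$.

For a given diagram, the sum of $(-1)^{|M|}$ over all $M$ is $1$ if there is no allowed obstruction, and $0$ otherwise. Hence *the total weight of the marked diagrams counts the diagrams with no allowed obstruction.*

By Lemma 2.3, each member of $M$ meets at most one other. So $M$ partitions the circle into *blocks* of the four kinds in Table 1. A block is *open* if one chord leaves it, and *closed* if none does. We give a block a factor $-1$ for each member of $M$ in it, and a factor $x$ for each chord inside it.

| Block | Type | Total weight under (A) |
|---|---|---|
| a point in no member of $M$ | open | $1$ |
| a marked obstruction of type (b) meeting no other member of $M$ | open | $-T/x$ |
| a marked short chord | closed | $-x$ |
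| a double with both its obstructions marked | closed | $T$ |

*Table 1: The blocks of a marked diagram.*

The open blocks have total weight $1/S$, and the closed blocks have total weight $-x/S$. A *segment* is an open block followed by all the closed blocks before the next open block. The total weight of segments is
$$\frac1S\cdot\frac1{1+x/S}=\frac1W,\qquad\text{where } W:=S+x.\tag{3.1}$$

Consider the marked diagrams with $2m\ge2$ open blocks whose root is the first point of an open block. Reading from the root, such a diagram is a sequence of $2m$ segments, together with one of the $d_m$ matchings of their unmatched points. The segments and the matching can be chosen independently, because being an obstruction depends only on the pattern. The only restriction is that the marks be allowed. The matching contributes a further factor $x^m$.

**Proposition 3.1.** *We have*
$$\sum_{m\ge1}d_m\,x^m\,W^{-2m}=\frac xS.\tag{3.2}$$

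*Proof.* Use (A). The root is then a block by itself, so the first segment has total weight $1/(1+x/S)=S/W$. The other segments are arbitrary. The marked diagrams therefore have total weight $S\sum_{m\ge1}d_mx^mW^{-2m}$.

If $n\ge2$, the complement of the root is a weak arc, and so contains an allowed obstruction. The one-chord diagram has no obstruction. So the total weight is also $x$. ∎

**Theorem 3.2 (Mahmoud).** *The functional equation (1.1) holds.*

*Proof.* Put $z=x/W^2$ and $y=x/S^2$. By (3.2), $D(z)=1+x/S=W/S$, and so $zD(z)^2=y$. Lemma 2.1(i) gives $C(y)=x/S=x-T(x)$. It follows that $C(y)^2/y=x$, and therefore
$$C(y)=\frac{C(y)^2}{y}-T\Big(\frac{C(y)^2}{y}\Big).$$
Since $y=x+O(x^2)$ has a compositional inverse, this is (1.1). ∎

The same identity accounts for the factor in front of the exponential in (1.2).

**Lemma 3.3.** *The series $F:=W-2xW'$ equals $x^2/(TS)$.*

*Proof.* Adding $1$ to (3.2) and dividing by $W$ gives $\sum_{m\ge0}d_mx^mW^{-2m-1}=1/S$. Apply $1+2x\frac{d}{dx}$ and use $(2m+1)d_m=d_{m+1}$:
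$$F\sum_{m\ge0}d_{m+1}x^mW^{-2m-2}=\frac{S-2xS'}{S^2}.$$
The sum on the left is $1/S$ by (3.2), and $S-2xS'=F+x$ because $W=S+x$. Hence $FS=F+x$, so $F=x/(S-1)=x^2/(TS)$. ∎

## 4. Asymptotics of $t_n$

In this section we sieve out only the small obstructions, which replaces the divergent series $W$ by a rational function. Fix $K\ge2$ and put
$$T_K=\sum_{k=2}^Kt_kx^k,\qquad W_K=x+\frac1{1-T_K/x},\qquad F_K=W_K-2xW_K'.$$
For $n\ge2K$, let $b_n$ be the number of diagrams on $n$ chords having no obstruction with fewer than $2K$ points. We write $O(c^n)$ for a quantity of at most exponential growth. Such a quantity is $O(d_{n-R})$ for every fixed $R$.

**Lemma 4.1.** *We have*
$$b_n=[x^n]\,F_K\sum_{m\ge0}d_m\,x^m\,W_K^{-2m-1}+O(c^n).\tag{4.1}$$

*Proof.* Use (B). This replaces $T$ by $T_K$ in Table 1, so segments have total weight $1/W_K$. Let $N_m$ be the signed number of marked diagrams with $n$ chords and $2m$ open blocks. Then $b_n=\sum_{m\ge0}N_m$.

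Let $m\ge1$ and $z=x/W_K^2$. Among these marked diagrams, those whose root begins an open block have signed number $d_m[x^n]z^m$. Given a marked diagram and one of its $2m$ open blocks, move the root to the first point of that block, and record which of the $2n$ points was the old root. This is reversible, so $2mN_m=2n\,d_m[x^n]z^m$. Since $xz'=xF_K/W_K^3$, we get
$$N_m=d_m[x^n]\,xz'z^{m-1}=[x^n]\,F_K\,d_m\,x^m\,W_K^{-2m-1}.$$

A marked diagram with no open block is a rotation of a string of at most $n$ closed blocks, taken from a fixed finite list. Thus $N_0=O(c^n)$. The term $m=0$ in (4.1) is a coefficient of the rational function $F_K/W_K$, so it is also $O(c^n)$. ∎

**Lemma 4.2.** $b_n-t_n=O(d_{n-K+2})$.

*Proof.* By Lemma 2.1(ii), every 2-connected diagram is counted by $b_n$. Any other diagram counted by $b_n$ has two complementary weak arcs, and hence an obstruction with at most $n$ points. This obstruction has at least $2K$ points. By Lemma 2.2 it has $\partial=1$ and $2j+1$ points, where $K\le j<n/2$.

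There are $2n$ arcs with $2j+1$ points. Each has $\partial=1$ in exactly $(2j+1)d_j\,d_{n-j}=d_{j+1}d_{n-j}$ diagrams. Passing from $j-1$ to $j$ multiplies this number by $(2j+1)/(2n-2j+1)<1$, so it is largest at $j=K$. Therefore
$$0\le b_n-t_n\le n^2\,d_{K+1}\,d_{n-K}=O(d_{n-K+2}).\qquad∎$$

It remains to expand (4.1). The next lemma is a special case of Borinsky's product and chain rules [2]. Because the substituted series converges, it has a direct proof.

**Lemma 4.3.** *Let $f$ and $w$ be analytic at $0$, with $w(0)=1$. Put $v=(1-w^2)/(2x)$ and $\sum_k\alpha_kx^k=fe^v$. Then, for every fixed integer $R\ge0$,*
$$[x^n]\,f\sum_{m\ge0}d_m\,x^m\,w^{-2m-1}=\sum_{k=0}^{R-1}\alpha_k\,d_{n-k}+O(d_{n-R}).$$

*Proof.* By the binomial theorem,
$$d_m\,w^{-2m-1}=d_m(1-2xv)^{-m-1/2}=\sum_{j\ge0}d_{m+j}\frac{(xv)^j}{j!}.$$
Multiplying by $x^m$ and collecting the terms with $m+j=N$ gives the formal identity
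$$\sum_{m\ge0}d_m\,x^m\,w^{-2m-1}=\sum_{N\ge0}d_N\,x^N\sum_{j=0}^N\frac{v^j}{j!}.\tag{4.2}$$
So the coefficient we want is exactly
$$\sum_{k=0}^nd_{n-k}\sum_{j=0}^{n-k}\frac{[x^k]\,fv^j}{j!}.$$

By Cauchy's estimate there is an $L\ge1$ with $|[x^k]fv^j|\le L^{j+k+1}$ for all $j,k\ge0$. Extending the inner sum to all $j\ge0$ turns it into $\alpha_k$. Since $d_N\le2^NN!$, this changes the $k$th term by at most
$$d_{n-k}\,L^{k+1}\,\frac{e^LL^{n-k}}{(n-k)!}\le Le^L(2L)^n.$$
The coefficient is therefore $\sum_{k=0}^n\alpha_kd_{n-k}+O(c^n)$.

Finally, $|\alpha_k|\le e^LL^{k+1}$, and
$$\sum_{k=R}^nL^kd_{n-k}=L^n\sum_{N=0}^{n-R}L^{-N}d_N=O(d_{n-R}),$$
because for large $N$ each term $L^{-N}d_N$ is at least twice the one before. ∎

**Theorem 4.4 (Mahmoud).** *The expansion (1.2) holds for every integer $R\ge0$.*

*Proof.* Take $K=R+2$. Lemmas 4.1 and 4.2, and Lemma 4.3 with $f=F_K$ and $w=W_K$, give
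$$t_n=\sum_{k=0}^{R-1}d_{n-k}\,[x^k]\,F_K\exp\Big(\frac{1-W_K^2}{2x}\Big)+O(d_{n-R}).$$
We have $W_K\equiv W$ and $F_K\equiv F$ modulo $x^{R+2}$. So the coefficients with $k<R$ are unchanged when the subscripts $K$ are dropped. Since $W=S+x$, and $F=x^2/(TS)$ by Lemma 3.3, this is (1.2). ∎

Table 2 lists the first coefficients. Its last row agrees with the values in [8].

| | $x^0$ | $x^1$ | $x^2$ | $x^3$ | $x^4$ | $x^5$ |
|---|---|---|---|---|---|---|
| $W$ | $1$ | $2$ | $2$ | $10$ | $82$ | $898$ |
| $W-2xW'$ | $1$ | $-2$ | $-6$ | $-50$ | $-574$ | $-8082$ |
| $(1-W^2)/(2x)$ | $-2$ | $-4$ | $-14$ | $-104$ | $-1082$ | $-14028$ |
| $e^2\sum_k a_kx^k$ | $1$ | $-6$ | $-4$ | $-\frac{218}{3}$ | $-890$ | $-\frac{196838}{15}$ |

*Table 2: The series entering the expansion.*

## 5. Conclusions

1. The functional equation and the expansion both come from the segment weight (3.1). Sieving the obstructions that avoid the root gives Theorem 3.2. Sieving the small obstructions gives Theorem 4.4.

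2. Each factor in (1.2) has a visible source. The factor $x^2/(TS)=W-2xW'$ comes from moving the root around the circle. The exponential is the limit of the partial sums in (4.2), and its exponent is quadratic in $W$ because a chord joins two segments.

3. The two series that make up (3.1), namely $1/S=1-T/x$ and $1+x/S=1+x-T$, appear in [3, Table 15] as the vertex and fermion renormalization constants of zero-dimensional quenched QED. Here they arise as inclusion–exclusion weights.
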